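# Unbiased saddle-point simulation of large deviations with optimal complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal, Dey and Juneja constructed constant-cost unbiased estimators with vanishing relative error for the density and for orthant-type probabilities of a mean of $n$ light-tailed vectors in $\mathbb R^d$. Under their hypotheses we give an unbiased estimator that uses $m^d+1$ values of the moment generating function and whose relative error never exceeds $(Cm/n)^{m/6}$. This gives every polynomial rate at constant cost, and an exponential rate at polynomial cost. A matching lower bound shows that relative error $e^{-L}$ needs, up to constant factors, $(1+L/\log(n/L))^d$ queries for $1\le L\le cn$. We also treat curved, degenerate and non-convex sets, including two cases left open by those authors, and laws that satisfy only Cramér's condition.

## 1. Setting and previous results

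Let $X_1,X_2,\dots$ be i.i.d. with law $F$ on $\mathbb R^d$, where $d$ is fixed, and let $\bar X_n$ be the mean of the first $n$. Put $M(z)=Ee^{z\cdot X_1}$, where $z\cdot x=\sum z_jx_j$ also for complex vectors. Let $\Theta$ be the interior of $\{\theta\in\mathbb R^d:M(\theta)<\infty\}$, and assume $0\in\Theta$. Write
$$\Lambda=\log M,\qquad I(x)=\sup_\theta\{\theta\cdot x-\Lambda(\theta)\},\qquad F_\theta(dx)=e^{\theta\cdot x-\Lambda(\theta)}F(dx).$$
Under $P_\theta$ the summands have law $F_\theta$. We use two conditions:

* **(S)** $\int |t|^a|M(it)|^\gamma\,dt<\infty$ for some $a>0$ and $\gamma\ge1$.
* **(C)** $\limsup_{|t|\to\infty}|M(it)|<1$ (Cramér's condition).

Assumption 1 of [1] is (S) with $a>1$. Condition (C) is weaker. It allows atoms, as in compound Poisson laws whose jumps have a density.

The best previous results we know of are as follows.

* Exponential twisting is logarithmically efficient (Sadowsky and Bucklew [2]). State-dependent twisting has bounded relative error for smooth convex sets (Blanchet, Leder and Glynn [3]). Both cost order $n$ per sample.
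* Agarwal, Dey and Juneja [1, Theorems 1 and 2] obtain vanishing relative error at constant cost for densities, orthant-type sets and overshoots. Their stated second-moment bound, $1+o(n^{-1/2})$, corresponds to relative error $o(n^{-1/4})$. They leave open orthants for which a coordinate of the saddle point vanishes (their Example 5). For a parabolic set (their Example 6) they obtain only bounded relative error.
* For Gaussian summands and smooth, possibly non-convex sets, Li, Reimann, Schorlepp and Stadler [4] obtain relative error of order $n^{-1/4}$ for a localized estimator. Wang, Katsevich and Tong [5] give dimension-explicit bounds for essentially the same proposal.
* Classical saddle-point expansions [6, 7] reach any fixed polynomial order, but they are biased. So are deterministic inversion [8] and the Monte Carlo corrected approximation of [9].

The works [4, 5, 9] also address large $d$, which we do not.

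## 2. New results

We work in exact real arithmetic. Arithmetic operations, elementary functions, uniform random numbers, membership tests and evaluations of $M$ at complex points have unit cost. As in [1], finitely many *set-up data* that do not depend on $n$ are given. In Theorem 1 these are just $\theta$, $x_0$, $\Lambda(\theta)$ and $\nabla^2\Lambda(\theta)$. Constants $c,C>0$ do not depend on $n$ or $m$ and may change from line to line.

**Theorem 1.** *Assume (S). Let $\theta\in\Theta$ and $x_0=\nabla\Lambda(\theta)$. Let $\alpha_n$ be one of the following:*

1. *the continuous density $f_n$ of $\bar X_n$, evaluated at $x_0$;*
2. *$P(\bar X_n\in x_0+B\mathbb R_+^d)$, where $B$ is invertible and $B^T\theta$ has positive coordinates;*
3. *$E(n\bar X_n-nx_0)^+$, where $d=1$ and $\theta>0$;*
4. *$P(\bar X_n\in A)$, where the functions $y\mapsto e^{-\sqrt n\theta\cdot y}1_A(x_0+y/\sqrt n)$ can be normalized to probability densities that converge weakly to $\delta_0$.*

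*For all integers $1\le m\le cn$ there is an unbiased estimator $Z$ of $\alpha_n$ that uses $m^d+1$ evaluations of $M$ and satisfies*
$$|Z/\alpha_n-1|\le (Cm/n)^{m/6}\quad\text{almost surely}.$$
*In cases 1–3 its total cost is $O(m^d\log 2m)$.*

The hypothesis of case 4 is Assumptions 2 and 3 of [1], so both main theorems of [1] are covered. Taking $m=6k$ gives relative error $O(n^{-k})$ with a number of evaluations independent of $n$. Taking $m$ to be a small multiple of $n$ gives relative error $e^{-cn}$.

We next drop those two assumptions. Call a Borel set $A$ *regular* if $I$ attains a finite minimum $I_A$ over $\bar A$ at finitely many points $x_1,\dots,x_J$, and:

* **(R1)** $x_j=\nabla\Lambda(\theta_j)$ for some $\theta_j\in\Theta$;
* **(R2)** $I(x)\ge I_A+c|x-x_j|^2$ for $x\in A$ near $x_j$;
* **(R3)** $\operatorname{vol}(A\cap\{|x-x_1|\le s\})\ge cs^p$ for some $p$ and all small $s$.

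A dominating point with saddle point in $\Theta$ gives (R1) and (R2). A convex set with nonempty interior satisfies (R3) with $p=d$.

Call $A$ *smooth with corners* if, near each $x_j$, it equals $\{\Gamma_1\ge0,\dots,\Gamma_\ell\ge0\}$ for a $C^\infty$ local diffeomorphism $\Gamma$ with $\Gamma(x_j)=0$. We charge unit cost for evaluating $\Gamma$ and $\det\Gamma'$.

**Theorem 2.** *Let $A$ be regular and $\alpha_n=P(\bar X_n\in A)$.*

*(a) Assume (S). For $1\le m\le cn$ there is an unbiased $Z$ that uses $O(m^d)$ evaluations of $M$ and satisfies $|Z/\alpha_n-1|\le n^p(Cm/n)^{m/6}$ almost surely. The set-up data do not depend on $m$.*

*(b) Assume (S), and let $A$ be smooth with corners. For each $k$ and all large $n$ there is an unbiased $Z$ with $|Z/\alpha_n-1|\le C_kn^{-k}$ almost surely, whose total cost is bounded in $n$.*

*(c) Assume only (C), and suppose that the laws $F_\eta$, $\eta\in\Theta$, can be sampled at unit cost. Let $A$ be convex, or smooth with corners. Then (a), and in the smooth case (b), hold with the error measured in root mean square. The expected cost of the sampling is $O(e^{-cn})$.*

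Examples 5 and 6 of [1] both fall under (b). Theorem 1(4) and Theorem 2(a) count only evaluations of $M$. Their estimators also use $O(m^d)$ Gaussian integrals determined by $A$, $n$ and the set-up data. Theorem 1(1–3) and Theorem 2(b) count all work that depends on $n$.

For the lower bound, fix $\theta=x_0=(1,\dots,1)$. Throughout, $N$ denotes a standard normal vector independent of everything else. Let $\mathcal F$ be the class of laws $F$ for which $F_\theta$ is the law of $x_0+N+W$, with $EW=0$ and $Ee^{3\|W\|_1}\le2$.

An algorithm is told $n$, $\Lambda(\theta)$ and $\nabla^2\Lambda(\theta)$. Each *query* returns one of the following, at the algorithm's choice:

* the value at $F$ of a complex linear functional, such as $M(z)$ or a derivative of $M$;
* a fresh sample from a reweighted law $g\,dF/\int g\,dF$, with $g\ge0$.

Algorithms are measurable and may be adaptive, randomized and biased. The model includes the estimators of [1, 2, 3].

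**Theorem 3.** *Let $\alpha_n$ be $f_n(x_0)$ or $P(\bar X_n\in x_0+\mathbb R_+^d)$. Suppose an algorithm with output $Z$ makes at most $K\ge1$ queries in expectation for every $F\in\mathcal F$. Put $m=\lceil(8K+d+2)^{1/d}\rceil$. If $m\le n$, then for some $F\in\mathcal F$,*
$$P\big(|Z/\alpha_n-1|>(cm/n)^{3dm}\big)\ge\tfrac12,$$
*where $c$ depends only on $d$.*

**Corollary 4.** *For either quantity in Theorem 3, let $K(n,L)$ be the infimum of the $K\ge1$ for which $K$ expected queries suffice for relative root mean square error $e^{-L}$ throughout $\mathcal F$. For $1\le L\le cn$,*
$$K(n,L)\asymp\Big(1+\frac{L}{\log(n/L)}\Big)^d,$$
*with constants depending only on $d$. The unbiased estimator of Theorem 1 attains this order.*

Thus, for large $n$, relative error $n^{-k}$ needs order $k^d$ queries. No bounded-cost method beats every power of $n$ on $\mathcal F$.

**Ideas used.** The saddle-point representation and the heavy-tailed proposal for the frequency come from [1]. We subtract an interpolated Hermite series and simulate only the remainder, which is the classical separation of the main part. Covering a set by half-spaces follows [2]. Paying for an expensive correction with small probability is standard; see [10]. The lower bound uses Bakhvalov's average-case method with a rotation-invariant prior; see [11, 12]. Our target is a nonlinear functional of $F$, and the main step there is to prove that it is strongly convex on a large family of laws.

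## 3. The interpolation estimate

**Lemma 5.** *Let $\mathcal K\subset\Theta$ be compact, and put $\varphi_\eta(t)=M(\eta+it)/M(\eta)$.*

*(a) Under (C), $\sup\{|\varphi_\eta(t)|:\eta\in\mathcal K,\ |t|\ge\delta\}<1$ for every $\delta>0$.*

*(b) Under (S), there is $b>0$ with $|\varphi_\eta(t)|\le C(1+|t|)^{-b}$ for $\eta\in\mathcal K$. In particular, (S) implies (C).*

*Proof.* (a) If $|\varphi_0(t)|=1$, then $|\varphi_0(kt)|=1$ for every integer $k$. So (C) and continuity give $c_0>0$ with
$$1-|\varphi_0(t)|^2=E[1-\cos t\cdot(X_1-X_2)]\ge c_0\qquad(|t|\ge\delta).$$
Choose a ball of $F$-measure at least $1-c_0/8$. The event that $X_1$ and $X_2$ both lie in it contributes at least $c_0/2$ to the expectation. On that ball $dF_\eta/dF\ge c_1>0$ for all $\eta\in\mathcal K$. Hence $1-|\varphi_\eta(t)|^2\ge c_1^2c_0/2$.

(b) Let $|t|\ge1$ and $s=|\varphi_0(t)|$. Since $\varphi_0$ is Lipschitz, $|\varphi_0|\ge s/2$ on a ball about $t$ of radius $cs\le1/2$. By (S), $s^{\gamma+d}|t|^a\le C$. Thus $|\varphi_0(t)|\le C(1+|t|)^{-b_0}$ with $b_0=a/(\gamma+d)$.

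Choose $\lambda>1$ with $\lambda\mathcal K\subset\Theta$. The function $\zeta\mapsto e^{\zeta^2}M(\zeta\lambda\eta+it)$ is holomorphic and uniformly bounded on $0\le\operatorname{Re}\zeta\le1$. At $\zeta=is$ its modulus is at most
$$Ce^{-s^2}(1+|s\lambda\eta|)^{b_0}(1+|t|)^{-b_0}\le C(1+|t|)^{-b_0}.$$
The three-lines theorem at $\zeta=1/\lambda$ gives the claim with $b=b_0(1-1/\lambda)$. ∎

Fix $\theta\in\Theta$ and put $x_0=\nabla\Lambda(\theta)$. Under (C), $F$ is not carried by a hyperplane, so $S=(\nabla^2\Lambda(\theta))^{-1/2}$ exists. The variables $x$ and $y$ are always related by $y=\sqrt nS(x-x_0)$. Put $Y_n=\sqrt nS(\bar X_n-x_0)$ and
$$G_n(z)=E_\theta e^{z\cdot Y_n}=e^{-\sqrt n\,x_0\cdot Sz}\left(\frac{M(\theta+Sz/\sqrt n)}{M(\theta)}\right)^n.$$
One value of $G_n$ costs one evaluation of $M$.

Under $P_\theta$, the vector $S(X_1-x_0)$ has mean zero and identity covariance. Hence there are $r,C_0>0$ such that $G_n$ is holomorphic on the tube $|\operatorname{Re}z|<r\sqrt n$, and
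$$G_n(z)=e^{z\cdot z/2+E_n(z)},\qquad |E_n(z)|\le C_0|z|^3/\sqrt n\qquad(|z|<r\sqrt n).\tag{1}$$
For $g\ge0$, the change of measure reads
$$Eg(\bar X_n)=e^{-nI(x_0)}E_\theta\big[g(\bar X_n)e^{-n\theta\cdot(\bar X_n-x_0)}\big].\tag{2}$$

Given a holomorphic multiplier $\rho=\rho_n$, put $\psi(z)=\rho(z)G_n(z)e^{-z\cdot z/2}$. Interpolate $\psi$ on the grid of $m$-th roots of unity:
$$Q(z)=\sum_{\beta\in\{0,\dots,m-1\}^d}b_\beta z^\beta,\qquad b_\beta=m^{-d}\sum_{\omega_1^m=\dots=\omega_d^m=1}\psi(\omega)\omega^{-\beta}.\tag{3}$$
The remainder is
$$R(z)=\rho(z)G_n(z)-Q(z)e^{z\cdot z/2}.$$
Let $\phi$ be the standard normal density on $\mathbb R^d$, and let $q(v)=\prod_j[\pi(1+v_j^2)]^{-1}$ be the product Cauchy density. In Sections 3–5 we write $\varepsilon=(Cm/n)^{m/6}$, where $C$ may increase from line to line.

**Proposition 6.** *Fix $\sigma\in(0,1/2)$. Suppose that either*

* *(I) (S) holds and, after decreasing $r$ if necessary, $\rho_n$ is holomorphic on $|\operatorname{Re}z|<r\sqrt n$ and bounded there uniformly in $n$; or*
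* *(II) (C) holds and $\rho(z)=e^{\tau^2z\cdot z/2}$, where $\tau=e^{-\kappa n}$ and $\kappa=\kappa(F,\theta,\sigma)>0$ is small enough.*

*Then there is $\delta>0$ such that for $1\le m\le cn$, $|u|\le\delta\sqrt n$ and $v\in\mathbb R^d$,*
$$|R(u+iv)|\le\varepsilon\,e^{(1+\sigma)|u|^2/2}\,q(v).\tag{4}$$

*Proof.* In both cases $\rho$ is uniformly bounded on the tube. Since $e^{-x}\le1/x$, for each fixed $c'>0$ we have
$$e^{-c'n}=(e^{-6c'n/m})^{m/6}\le\varepsilon.\tag{5}$$
Put $\delta=\min\{r/3,\ \sigma/(8C_0)\}$ and $T=m^{1/3}n^{1/6}$. Choose $c$ so that $2\sqrt d\,T\le\delta\sqrt n$ whenever $m\le cn$. Since $n\ge1/c$, decreasing $c$ also lets us assume that $n$ is large.

Write $z=u+iv$ and $s=\max(1,\|z\|_\infty)$. We have $s^je^{-\sigma s^2/4}\le(2j/\sigma)^{j/2}$ for $j\ge1$. Also $s^2\le1+|z|^2$ and $m/T^2=(m/n)^{1/3}$. Therefore
$$(s/T)^m+(s/T)^{dm}\le\varepsilon\,e^{\sigma|z|^2/4}.\tag{6}$$

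*The interpolant.* By (1) and $T^3/\sqrt n=m$, we have $|\psi|\le C^m$ on the polydisc of radius $2T$. So the Taylor coefficients of $\psi$ satisfy $|a_\beta|\le C^m(2T)^{-|\beta|}$. Inserting the Taylor series into (3) gives
$$Q(z)=\sum_{\beta\ge0}a_\beta z^{\beta\bmod m},$$
with the reduction taken coordinatewise. If $s\le T$, it follows that
$$|\psi(z)-Q(z)|\le2\sum_{\max_j\beta_j\ge m}|a_\beta|s^{|\beta|}\le C^m(s/T)^m.$$
If $s>T$, then $|\beta\bmod m|\le\min(|\beta|,dm)$ gives
$$|Q(z)|\le(s/T)^{dm}\sum_\beta|a_\beta|T^{|\beta|}\le C^m(s/T)^{dm}.$$

*Low frequencies: $|v|\le\delta\sqrt n$.* Here $|z|\le2\delta\sqrt n$, so (1) gives $|\psi(z)|\le Ce^{\sigma|z|^2/4}$. When $s>T$ we may multiply this bound by $(s/T)^m\ge1$. With the last two displays and (6), we get $|\psi-Q|\le\varepsilon e^{\sigma|z|^2/2}$ for every value of $s$. Hence
$$|R(z)|\le\varepsilon\,e^{(1+\sigma)|u|^2/2}e^{-(1-\sigma)|v|^2/2},$$
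which implies (4).

*High frequencies: $|v|>\delta\sqrt n$.* Here $s>T$, so the term $Q(z)e^{z\cdot z/2}$ obeys the same bound. For the other term, put $\eta=\theta+Su/\sqrt n$ and $t=Sv/\sqrt n$. Then
$$|G_n(z)|=G_n(u)|\varphi_\eta(t)|^n,\qquad G_n(u)\le e^{(1+\sigma)|u|^2/2}.$$
By Lemma 5(a), $|\varphi_\eta(t)|\le e^{-c_2}$, where $c_2>0$ does not depend on $\kappa$.

In case (I), apply Lemma 5(b) to $\lceil2d/b\rceil$ of the $n$ factors. This gives
$$|\varphi_\eta(t)|^n\le Ce^{-c_2n}(1+|t|)^{-2d}\le Cn^de^{-c_2n}q(v).$$
In case (II), $|\rho(z)|\le Ce^{-\tau^2|v|^2/2}\le C\tau^{-2d}q(v)$, and we take $\kappa\le c_2/(4d)$. In both cases (5) completes the proof. ∎

We record two consequences, for case (I) with $\rho=1$ and for case (II). Let $\phi_n$ be the $P_\theta$-density of $Y_n$ in the first case and of $Y_n+\tau N$ in the second. Its Laplace transform is $\rho G_n$. The function $\sum b_\beta(-\partial)^\beta\phi$ has Laplace transform $Q(z)e^{z\cdot z/2}$. By (4), Fourier inversion applies after multiplication by $e^{u\cdot y}$. So for every $y$ and every $|u|\le\delta\sqrt n$,
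$$\phi_n(y)=\sum_\beta b_\beta(-\partial)^\beta\phi(y)+(2\pi)^{-d}\int e^{-(u+iv)\cdot y}R(u+iv)\,dv.\tag{7}$$
For $m=1$, $Q$ is the constant $\psi(1,\dots,1)$, which tends to $1$. Therefore
$$\sup|\phi_n-\phi|\to0,\qquad |(\rho G_n)(u+iv)|\le Cq(v)\quad(|u|\le1).\tag{8}$$

## 4. Proof of Theorem 1

By (2) and Fourier inversion,
$$f_n(x)=c_n^0\,e^{-n\theta\cdot(x-x_0)}(2\pi)^{-d/2}\int e^{-iv\cdot y}G_n(iv)\,dv,\qquad c_n^0=\Big(\frac n{2\pi}\Big)^{d/2}(\det S)\,e^{-nI(x_0)}.$$
Integrating in $x$ in cases 2–4 and using Fubini's theorem, we obtain
$$\alpha_n=c_n(2\pi)^{-d/2}\int\chi(v)\rho(iv)G_n(iv)\,dv,\tag{9}$$
with the following data.

1. $c_n=c_n^0$ and $\rho=\chi=1$.
2. With $\lambda=B^T\theta$: $c_n=c_n^0|\det B|\prod_j(n\lambda_j)^{-1}$, $\ \rho(z)=\prod_j\big(1+(B^TSz)_j/(\sqrt n\lambda_j)\big)^{-1}$ and $\chi=1$.
3. $c_n=c_n^0/(n\theta^2)$, $\ \rho(z)=(1+Sz/(\sqrt n\theta))^{-2}$ and $\chi=1$.
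4. With $w(y)=1_A(x)e^{-n\theta\cdot(x-x_0)}$: $c_n=(2\pi)^{-d/2}e^{-nI(x_0)}\int w$, $\ \rho=1$ and $\chi(v)=\int e^{-iv\cdot y}w(y)\,dy\big/\int w$.

In every case $\rho$ satisfies (I), $|\chi|\le1$, and $\rho,\chi\to1$ pointwise. Draw $V$ with density $q$ and set
$$Z=c_n\operatorname{Re}\left\{\int\chi(v)Q(iv)\phi(v)\,dv+(2\pi)^{-d/2}\frac{\chi(V)R(iV)}{q(V)}\right\}.$$
By (9), $EZ=\alpha_n$. By (4) with $u=0$, the random term has modulus at most $\varepsilon$. So $|Z-\alpha_n|\le2c_n\varepsilon$.

For $m=1$ the first term in braces tends to $1$, by dominated convergence. Hence $\alpha_n/c_n\to1$, and the relative error bound follows for all $m$.

The estimator evaluates $G_n$ at the $m^d$ grid points and at $iV$. A fast Fourier transform computes the $b_\beta$ in $O(m^d\log2m)$ operations. When $\chi=1$, the integral in $Z$ equals
$$\sum_{\text{all }\beta_j\text{ even}}b_\beta\prod_j(-1)^{\beta_j/2}(\beta_j-1)!!\,,$$
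with $(-1)!!=1$. This sum and the value $Q(iV)$ each take $O(m^d)$ operations. ∎

## 5. Proof of Theorem 2

We choose small disjoint open neighbourhoods $O_j$ of the points $x_j$, independent of $n$ and $m$. If $A$ is smooth with corners, we take $O_j=\Gamma^{-1}((-a,a)^d)$ with $a$ small. Otherwise we take balls. The estimator is a sum of estimators for the pieces $A\cap O_j$ and for the rest of $A$.

### 5.1 Proof of (a)

**Pieces near a minimizer.** Fix $j$. Use the notation of Section 3 with $\theta=\theta_j$, $x_0=x_j$ and $\rho=1$. By the inverse function theorem, $I$ is smooth near $x_0$, with gradient $\theta$ and Hessian $S^2$ at $x_0$. By (R2), there is $\sigma\in(0,1/2)$ such that, for small $O_j$,
$$\Phi(x):=\theta\cdot(x-x_0)+\tfrac12|S(x-x_0)|^2\ge\sigma|S(x-x_0)|^2\qquad(x\in A\cap O_j).\tag{10}$$
Take $\delta$ from Proposition 6, and shrink $O_j$ so that $|S(x-x_0)|\le\delta$ on it. Put
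$$w(y)=1_{A\cap O_j}(x)\,e^{-n\theta\cdot(x-x_0)},\qquad\mu_\beta=\int w(y)\,(-\partial)^\beta\phi(y)\,dy.$$
The function $w$ vanishes for $|y|>\delta\sqrt n$, and (10) gives $w(y)\le e^{(1/2-\sigma)|y|^2}$. By (2), the probability of the piece is $e^{-nI_A}\int w\phi_n$.

Draw $U$ and $V$ independently with density $q$, and set
$$Z_j=e^{-nI_A}\operatorname{Re}\left\{\sum_\beta b_\beta\mu_\beta+\frac{w(U)\,e^{-(U+iV)\cdot U}R(U+iV)}{(2\pi)^d\,q(U)\,q(V)}\right\},\tag{11}$$
where the last term is zero if $w(U)=0$. Formula (7) with $u=y$ shows that $Z_j$ is unbiased for the piece. By (4), the random term has modulus at most
$$\frac{\varepsilon}{q(U)}\exp\Big\{\Big(\tfrac12-\sigma-1+\tfrac{1+\sigma}2\Big)|U|^2\Big\}=\frac{\varepsilon\,e^{-\sigma|U|^2/2}}{q(U)}\le C\varepsilon.$$

**The rest of $A$.** Since $0\in\Theta$, the level sets of $I$ are compact. So there is $\Delta>0$ with $I>I_A+\Delta$ on the closed set $A'=\bar A\setminus\bigcup_jO_j$.

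The supremum defining $I$ may be restricted to $\Theta$. Indeed, if $\Lambda(\eta)<\infty$ and $0<t<1$, then $t\eta\in\Theta$ and $\Lambda(t\eta)\le t\Lambda(\eta)$. Hence the open half-spaces
$$\{x:\eta\cdot x-\Lambda(\eta)>I_A+\Delta\},\qquad\eta\in\Theta,$$
cover $A'$. Taking $\eta$ to be a small positive or negative multiple of each coordinate vector covers the complement of a cube. By compactness, finitely many of the half-spaces cover $A'$. Partition $A\cap A'$ accordingly.

Let $A''$ be one part, with tilt $\eta$. Use the notation of Section 3 at this tilt. The probability of $A''$ is $\int w\phi_n$, where now
$$0\le w(y)=1_{A''}(x)e^{-n(\eta\cdot x-\Lambda(\eta))}\le e^{-n(I_A+\Delta)}.$$
With $z=U/|U|+iV$, Fourier inversion shows that
$$\operatorname{Re}\frac{w(U)\,e^{-z\cdot U}G_n(z)}{(2\pi)^d\,q(U)\,q(V)}$$
is unbiased for this probability. By (8), the bound $e^{-|U|}\le Cq(U)$, and (5), its modulus is at most $Ce^{-n(I_A+\Delta)}\le\varepsilon e^{-nI_A}$.

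**Relative error.** The sum $Z$ of these estimators is unbiased, uses $Jm^d+O(1)$ evaluations, and satisfies $|Z-\alpha_n|\le\varepsilon e^{-nI_A}$.

Consider the piece at $x_1$. On $A\cap\{|x-x_1|\le1/n\}$ we have $w\ge c$ and $|y|\le C/\sqrt n$. By (8), $\phi_n\ge c$ there. By (R3), this set has $y$-volume at least $cn^{d/2-p}$. Thus
$$\alpha_n\ge e^{-nI_A}\int w\phi_n\ge cn^{-p}e^{-nI_A}.\tag{12}$$
This proves (a).

### 5.2 Proof of (b)

Fix $m\ge6(k+p)$. Constants in this subsection may depend on $k$. The $b_\beta$ are bounded, by (1) and (3). By (11) and (12), it therefore suffices to estimate each $\mu_\beta$ without bias, at bounded cost, with absolute error $O(n^{-k-p})$. Write $(-\partial)^\beta\phi=\mathrm{He}_\beta\,\phi$, where $\mathrm{He}_\beta$ is a Hermite polynomial.

Let $\mathcal C=\{\xi\in\mathbb R^d:\xi_1,\dots,\xi_\ell\ge0\}$, $\Psi=\Phi\circ\Gamma^{-1}$ and $\lambda=\nabla\Psi(0)$. By (10), $\Psi(\xi)\ge c|\xi|^2$ on $\mathcal C\cap(-a,a)^d$. Hence $\lambda_i\ge0$ for $i\le\ell$ and $\lambda_i=0$ for $i>\ell$. Renumber so that the positive entries are $\lambda_1,\dots,\lambda_\nu$.

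We also have $\Psi(\xi)\ge\lambda\cdot\xi-C|\xi|^2$. A convex combination of the two lower bounds gives
$$\Psi(\xi)\ge c(\xi_1+\dots+\xi_\nu+|\xi|^2)\qquad\text{on }\mathcal C\cap(-a,a)^d.\tag{13}$$

Put $h=n^{-1/2}$ and, for $\zeta\in\mathcal C$,
$$\xi_h(\zeta)=(h^2\zeta_1,\dots,h^2\zeta_\nu,h\zeta_{\nu+1},\dots,h\zeta_d),\qquad \mathcal C_h=\{\zeta\in\mathcal C:\xi_h(\zeta)\in(-a,a)^d\}.$$
Substitute $x=\Gamma^{-1}(\xi_h(\zeta))$, so that $y=y_h(\zeta):=h^{-1}S(x-x_0)$. Then $|y|\le C|\zeta|$ and $dy=h^\nu j_h(\zeta)\,d\zeta$, where $j_h=\det S/|\det\Gamma'(x)|$ is bounded above and below. We obtain
$$\mu_\beta=h^\nu\int_{\mathcal C_h}g(h,\zeta)\,d\zeta,\qquad g=(2\pi)^{-d/2}\,j_h\,\mathrm{He}_\beta(y_h)\,e^{-h^{-2}\Psi(\xi_h)}.$$

As functions of $h$, $\Psi(\xi_h)$ vanishes to second order at $0$ and $\Gamma^{-1}(\xi_h)-x_0$ vanishes to first order. By Taylor's formula with integral remainder, $h^{-2}\Psi(\xi_h)$ and $y_h$ extend smoothly to $h=0$. Their $h$-derivatives, and those of $j_h$, are bounded by polynomials in $|\zeta|$.

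By (13), $h^{-2}\Psi(\xi_h)\ge c|\zeta|-C$. Also $\mathcal C_h\subset\mathcal C_{h'}$ for $h'\le h$. So for each fixed $i$,
$$|\partial_h^ig(h',\zeta)|\le C_ie^{-c|\zeta|}\qquad(\zeta\in\mathcal C_h,\ 0\le h'\le h).$$

Fix an integer $l\ge2(k+p)$, and let $g_*=\sum_{i<l}h^ig_i(\zeta)$ be the Taylor polynomial of $g$ in $h$. Then $|g-g_*|\le Ch^le^{-c|\zeta|}$ on $\mathcal C_h$, and $|g_i|\le Ce^{-c|\zeta|}$ on all of $\mathcal C$. On $\mathcal C\setminus\mathcal C_h$ we have $|\zeta|\ge a/h$, so $|g_*|\le Ch^le^{-c|\zeta|/2}$ there. Now write
$$\mu_\beta=\sum_{i<l}h^{\nu+i}\int_{\mathcal C}g_i\,d\zeta+\int_{y_h(\mathcal C_h)}\frac{g-g_*}{j_h}\,dy-h^\nu\int_{\mathcal C\setminus\mathcal C_h}g_*\,d\zeta.$$

The finitely many numbers $\int_{\mathcal C}g_i$ do not depend on $n$ and belong to the set-up data. Each $g_i$ is a polynomial times $e^{-\lambda\cdot\zeta}$ times the exponential of a quadratic form in $\zeta_{\nu+1},\dots,\zeta_d$. When $\nu=\ell$, and in Examples 5 and 6 of [1], these numbers are elementary exponential and Gaussian moments.

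The last two integrands can be evaluated from $\Gamma$ and $\det\Gamma'$ at bounded cost. They are bounded by $Ch^lq(y)$ and $Ch^lq(\zeta)$ respectively. So one importance sample from $q$ estimates each integral without bias and with error at most $Ch^l$. This proves (b).

### 5.3 Proof of (c)

For a part $A''$ away from the minimizers, toss a coin with success probability $e^{-n\Delta}$. On success, simulate $Y_n$ under $P_\eta$ and output $e^{n\Delta}w(Y_n)$. Otherwise output $0$. This estimator is unbiased. Its second moment is at most $e^{-2nI_A-n\Delta}$, and its expected sampling cost is $O(ne^{-n\Delta})$.

For a piece $A\cap O_j$, use case (II) of Proposition 6. After $\kappa$ has been fixed, shrink $O_j$ so that $|\theta\cdot(x-x_0)|\le\kappa/16$ on it. Then $w\le\tau^{-1/16}$. Estimator (11), and its version in Section 5.2, now estimate $e^{-nI_A}E_\theta w(Y_n+\tau N)$ with the same error bounds. It remains to estimate the mean of
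$$\Xi=w(Y_n)-w(Y_n+\tau N).$$

The boundary of $A\cap O_j$ is covered by finitely many Lipschitz images of a $(d-1)$-dimensional cube. So, in the variable $y$, its $\tau^{1/2}$-neighbourhood has volume at most $Cn^{d/2}\tau^{1/2}$. By (8), $Y_n+\tau N$ has a uniformly bounded density. Also $P(|\tau N|>\tau^{1/2})\le d\tau$.

Hence, outside an event of probability $Cn^{d/2}\tau^{1/2}$, the points $Y_n$ and $Y_n+\tau N$ are within $\tau^{1/2}$ of each other and lie both inside or both outside the piece. In that case $|\Xi|\le C\tau^{-1/16}\sqrt n\,\tau^{1/2}$. In every case $|\Xi|\le\tau^{-1/16}$. Therefore
$$E_\theta\Xi^2\le Cn^d\tau^{3/8}\le C\tau^{1/4}.$$

With probability $\tau^{1/8}$, simulate $\Xi$ and add $e^{-nI_A}\tau^{-1/8}\Xi$ to the estimator. This removes the bias. The added term has second moment at most $Ce^{-2nI_A}\tau^{1/8}$, and its expected sampling cost is $O(n\tau^{1/8})$.

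Since $E_\theta\Xi$ is exponentially small, the lower bound on $\alpha_n$ in (12) still holds. By (5), all the new errors are absorbed in $\varepsilon$. ∎

## 6. The lower bound

The first lemma is an elementary inequality of Turán–Remez type.

**Lemma 7.** *Let $T(t)=\sum_{\|k\|_\infty\le m}c_ke^{ik\cdot t}$, where $m\ge1$, and let $0<r\le1$. Then*
$$\int_{[0,r]^d}|T|^2\ge\left[\frac r{(2m+1)^2}\Big(\frac r{12e}\Big)^{4m}\right]^d\sum_k|c_k|^2.$$

*Proof.* It suffices to treat $d=1$ and apply the result one variable at a time. Put $h=r/(2m+1)$. For $s\in[0,h]$ and $0\le j\le2m$, put $z_j=e^{i(s+jh)}$. Then $|z_j-z_l|\ge|j-l|h/2$, so
$$\prod_{l\ne j}|z_j-z_l|\ge(h/2)^{2m}j!\,(2m-j)!\ge(h/4)^{2m}(2m)!\ge\Big(\frac r{6e}\Big)^{2m}.$$
The coefficients of $\prod_{l\ne j}(z-z_l)$ have $\ell^1$-norm at most $2^{2m}$. Lagrange interpolation of the polynomial $\sum c_kz^{k+m}$ and the Cauchy–Schwarz inequality give
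$$\sum|c_k|^2\le(12e/r)^{4m}(2m+1)\sum_j|T(s+jh)|^2.$$
Integrate over $s\in[0,h]$. ∎

**Lemma 8.** *Let $H$ be a $C^2$ function on the closed unit ball $\mathbb B^D$, with second derivative at least $\kappa>0$ in every unit direction. Let $a$ be uniform on $\mathbb B^D$. If $z$ is computed from at most $D-1$ adaptively chosen real linear functionals of $a$, then for every $\epsilon>0$,*
$$P(|z-H(a)|\le\epsilon)\le2D\sqrt{\epsilon/\kappa}.$$

*Proof.* Orthogonalize the queries, discard redundant ones, and add extra ones if needed. We may then assume that the observations are $y_j=a\cdot e_j$ for $j<D$. Here $e_1,\dots,e_D$ is an orthonormal basis, and $e_j$ depends only on $y_1,\dots,y_{j-1}$.

The map $y\mapsto a=\sum_{j\le D} y_je_j$ preserves norms. By Fubini's theorem, applied one coordinate at a time, it also preserves Lebesgue measure.

Fix $y_1,\dots,y_{D-1}$. This fixes $z$ and a chord of the ball. Suppose that the compact subset of the chord on which $|H-z|\le\epsilon$ has length $\mu>0$. It contains three points whose consecutive gaps $g_1,g_2$ are at least $\mu/2$. The second divided difference of $H$ at these points is at least $\kappa/2$ and at most $2\epsilon/(g_1g_2)$. Hence $\mu\le4\sqrt{\epsilon/\kappa}$.

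Now integrate over $(y_1,\dots,y_{D-1})\in\mathbb B^{D-1}$. The ball $\mathbb B^D$ contains the double cone of height $1$ over $\mathbb B^{D-1}$, so $\operatorname{vol}\mathbb B^{D-1}/\operatorname{vol}\mathbb B^D\le D/2$. ∎

### Proof of Theorem 3

**Step 1: a family of laws.** For $k\in\{1,\dots,m\}^d$, let $\nu_k$ be the uniform law on the $2^d$ points $(\pm k_1,\dots,\pm k_d)$. Put $\gamma=e^{-8dm}$. For $a\in\mathbb R^{m^d}$ with $|a|\le1$, let $W$ have law
$$\pi_a=\delta_0+\gamma\sum_k(1+\gamma a_k)(\nu_k-\delta_0).$$
This is a probability measure, with $P(W\ne0)\le2\gamma m^d\le2e^{-7dm}$. Hence $EW=0$, $Ee^{3\|W\|_1}\le2$ and $E|W|^2\le1$. So $\pi_a$ defines a law $F_a\in\mathcal F$.

The characteristic function $\hat\pi_a$ is real and even in each coordinate. It is at least $1/2$ and at least $1-|t|^2/2$. Since $1-x\ge e^{-2x}$ on $[0,1/2]$,
$$e^{-|t|^2}\le\hat\pi_a(t)\le1.\tag{14}$$

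Restrict $a$ to the subspace on which $EW_1^2,\dots,EW_d^2$ and $Ee^{-\theta\cdot W}$ take the same values as at $a=0$. Its dimension $D$ satisfies
$$8K+1\le m^d-d-1\le D\le m^d.$$
On this subspace $\nabla^2\Lambda(\theta)$ and $M(\theta)=1/Ee^{-\theta\cdot(x_0+N+W)}$ are constant. So the free information does not depend on $a$, and $F_a$ is an affine function of $a$.

Finally, $d\pi_a/d\pi_0\in[1-\gamma,1+\gamma]$. This is clear away from the origin. At the origin it follows from $|\pi_a\{0\}-\pi_0\{0\}|\le\gamma^2m^d\le\gamma/2$. The same bounds therefore hold for $dF_a/dF_0$, where $F_0$ is the member with $a=0$.

**Step 2: the target is strongly convex.** By (2) and Fourier inversion, $\alpha_n(F_a)$ is a positive constant, independent of $a$, times
$$H(a)=(2\pi)^{-d}\int e^{-n|t|^2/2}\,\hat\pi_a(t)^n\,\omega(t)\,dt\in(0,1].$$
For the density, $\omega=1$. For the orthant, the multiplier is $\prod_j(1+it_j)^{-1}$. The rest of the integrand is even in each coordinate, so we may replace it by $\omega(t)=\prod_j(1+t_j^2)^{-1}$.

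In a unit direction $u$, the second derivative of $H$ is
$$\frac{n(n-1)\gamma^4}{(2\pi)^d}\int e^{-n|t|^2/2}\,\hat\pi_a(t)^{n-2}\,\omega(t)\,T_u(t)^2\,dt,\qquad T_u(t)=\sum_ku_k\Big(\prod_j\cos k_jt_j-1\Big).$$
The integrand is nonnegative, and $n\ge m\ge2$. Put $r=\sqrt{m/n}\le1$. On $[0,r]^d$, the factor multiplying $T_u^2$ is at least $2^{-d}e^{-3dm/2}$, by (14). The squared Fourier coefficients of $T_u$ sum to at least $2^{-d}$. By Lemma 7, the second derivative is at least
$$c^mr^{(4m+1)d}\ge\kappa:=(c'm/n)^{3dm},$$
where $c'>0$ depends only on $d$.

**Step 3: reduction to linear information.** Let $a$ be uniform on the unit ball of the subspace. We modify the algorithm twice.

First, stop it with output $0$ if it attempts more than $4K$ queries. By Markov's inequality, this changes the output with probability at most $1/4$.

Second, answer every sampling query using $F_0$ in place of $F_a$. By Step 1, corresponding reweightings of $F_a$ and $F_0$ have likelihood ratio at least $1-2\gamma$. Their total variation distance is therefore at most $2\gamma$. Under a coupling, this modification changes the output with probability at most $8K\gamma\le m^d\gamma<1/8$.

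Now condition on the internal randomness, including the random numbers that generate the samples. The modified algorithm becomes deterministic and uses at most $8K\le D-1$ real linear functionals of $a$. Take $\epsilon=\kappa/(256D^2)$. By Lemma 8, it estimates $H(a)$ to within $\epsilon$ with probability at most $1/8$.

Since $H\le1$, relative error at most $\epsilon$ implies absolute error at most $\epsilon$ in $H$. So the original algorithm has relative error at most $\epsilon$ with probability at most $1/2$ on average over $a$, and hence for some $a$. Finally, $D\le m^d\le e^{dm}$ gives $\epsilon\ge(cm/n)^{3dm}$. ∎

### Proof of Corollary 4

Put $\ell=\log(n/L)$. By decreasing $c$ we may take $\ell$ as large as needed.

*Upper bound.* For $F\in\mathcal F$, $M(z)$ is proportional to $Ee^{(z-\theta)\cdot(x_0+N+W)}$. It is finite for $\|\operatorname{Re}z-\theta\|_\infty\le3$, so $0,\theta\in\Theta$. We also have
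$$|\varphi_\eta(t)|\le e^{-|t|^2/2},\qquad \mathrm{Id}\le\nabla^2\Lambda(\theta)\le C\,\mathrm{Id}.$$
The exponential moment bound makes $r$ and $C_0$ in (1) uniform. So (S) holds, and all constants in the proof of Theorem 1 are uniform over $\mathcal F$ for our two quantities.

Take $m=\lceil12L/\ell\rceil$. Then $m\le2L$, so $\log(n/(Cm))\ge\ell/2$ and $(Cm/n)^{m/6}\le e^{-L}$. The number of queries is $m^d+1\le C(1+L/\ell)^d$.

*Lower bound.* Suppose $K$ queries suffice, and define $m$ as in Theorem 3. Since $K\ge1$ and $K\ge cm^d$, it is enough to show that $x=m\ell/L$ is bounded below.

We may assume $x\le1$, which implies $m\le n$. Theorem 3 then gives $e^{-L}\ge(c_3m/n)^{3dm}$ for some $c_3=c_3(d)\in(0,1)$. Taking logarithms and dividing by $L$,
$$1\le\frac{3dx}{\ell}\Big(\ell+\log\ell+\log\frac1{c_3x}\Big)\le3dx\Big(2+\log\frac1{c_3x}\Big).$$
The right side tends to $0$ as $x\to0$. Hence $x$ is bounded below by a positive constant depending only on $d$. ∎
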